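\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\HV}{HV}
\DeclareMathOperator{\PS}{PS}
\DeclareMathOperator{\OD}{OD}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Tr}{Tr}

\title[Guarantees for VQAs in Multicriteria Optimization]{Worst-Case Guarantees for Variational Quantum Algorithms in Multicriteria Optimization}
\author{Claude}
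\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Turkalj et al.\ improved the hypervolume and the coverage achieved by a variational quantum algorithm for multicriteria optimization, with evidence from simulations on up to 13 qubits. This paper shows that the same ansatz attains nearly optimal values of both, for every instance size. We make two contributions. First, we prove that the ansatz approximates the entire Pareto front, including its unsupported points, of any $K$ normalized quadratic objectives on $n$ variables up to an additive error $\eps$. The number of layers depends only on $\eps$. The number of shots is independent of $n$ and polynomial in $K$. The parameters come from a fixed list, so there is no training, and Pauli faults on a small constant fraction of the qubits are tolerated. Second, we prove a separation on the benchmark UMOCO-1. As $n$ grows, the readout of a single state, on which the earlier algorithms rely, achieves at most $58.2\%$ of the optimal hypervolume and vanishing Pareto spread, whatever the depth and the optimizer. Our algorithm comes arbitrarily close to $100\%$ in both. Our constants are very large, and no speedup over classical algorithms is claimed.
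\end{abstract}

\maketitle

\section{Introduction}
Variational quantum algorithms (VQAs) are among the most studied routes to solving optimization problems on quantum computers. They prepare a state with a parameterized circuit, measure it, and leave the choice of the parameters to a classical routine. The best known example is QAOA \cite{FGG14}. Evidence for their quality comes mostly from small instances, and it is seldom clear which observations persist when the instances grow.

This difficulty is pronounced in multicriteria optimization, where the answer is a whole set of compromises. A sampler has to come close to the Pareto front and has to visit all of it. This includes the unsupported points, which minimize no weighted sum of the objectives. Moreover, a grid on the objective space grows exponentially with the number of objectives. We ask whether a variational circuit of bounded depth can provably meet these demands.

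\subsection{Recent Research}
Ekstr\o m, Wang and Schmitt \cite{EWS} introduced QMOO. Its ansatz has one problem unitary per objective, and it is trained on the hypervolume of the most frequent outcomes. Turkalj et al.\ \cite{Tur25} proposed two enhancements. QMOOM trains the parameters with NSGA-II and gains up to about 10 percentage points of hypervolume. QMOOC adds a coverage indicator to the cost function and gains up to $40\%$ of coverage. They name constraints, more objectives, noise and provable bounds as topics for further research. Ekstr\o m et al.\ \cite{Eks26} later equipped QMOO with an archive that collects solutions from many parameter vectors, an idea we also use.

A second line of work applies QAOA to weighted sums. Kotil et al.\ \cite{Kot25} use random weights and transferred parameters, and obtain unsupported points from suboptimal samples. Luo et al.\ \cite{Luo26} add warm starts and adaptive weights, and Boyar et al.\ \cite{Boy26} select the weights by Bayesian optimization. Annealing and annealing-inspired variants are studied in \cite{Kin25,Tao26}. We are not aware of an approximation guarantee for the Pareto front, at a depth independent of $n$, for any of these circuits. Guevara et al.\ \cite{Gue26} prove convergence for maximizing the expected hypervolume over sampling distributions, which leaves open which distributions a circuit can prepare. For a single random objective, the recent preprint \cite{OAI26} shows that QAOA approaches the Sherrington--Kirkpatrick optimum at a size-independent depth.

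Classically, additive approximation schemes for dense quadratic programs go back to Arora, Karger and Karpinski \cite{AKK99} and to Frieze and Kannan \cite{FK99}. Bernasconi et al.\ \cite{Ber26} approximate many polynomials simultaneously. Our error scale is the one used for dense problems in \cite{AKK99,FK99}.

\subsection{Our Contribution}
We leave the circuit of \cite{EWS,Tur25} unchanged and replace its training by sampling from a fixed list of parameter vectors. We call the resulting algorithm QMOOL. Theorem~\ref{thm:main} states that \emph{every} attainable objective vector of every normalized quadratic instance is approximated within $\eps$ by some member of the list, with probability at least $(2K)^{-C}$. The number of layers and the exponent $C$ depend only on $\eps$. All four benchmark families of \cite{Tur25} are covered.

For fixed $K$, one run therefore yields nearly optimal hypervolume. It also yields a nearly optimal tradeoff between hypervolume and each of the three coverage indicators for which \cite{Tur25} observed a tradeoff (Corollary~\ref{cor:quality}). Theorem~\ref{thm:umoco} shows that no optimizer achieves this with the readout of QMOO, QMOOM or QMOOC.

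Several tools are borrowed. The description of QAOA by classical spins is that of \cite{Mis23}. That large angles turn Gaussian fluctuations into a macroscopic magnetization underlies the sine-Gaussian law of \cite{ZBM24}. We also use Fourier synthesis of spin rotations \cite{PK06}, random product formulas \cite{Cam19}, Maurey's sparsification \cite{Pis81}, Pickl's counting method \cite{Pic11} and quantum Lipschitz constants \cite{DMTL21}. The central new step is a control, resembling the Frank--Wolfe method \cite{FW56}, that steers the spins to an arbitrary objective vector with bounds independent of $n$ and $K$.

Sections~\ref{sec:mco} and~\ref{sec:vqa} fix the notation and recall the ansatz. Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:quality} derives the guarantees for hypervolume and coverage. Section~\ref{sec:compare} compares QMOOL with the earlier algorithms, and Section~\ref{sec:conclusion} concludes.

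\section{Multicriteria Optimization}\label{sec:mco}
Let $\F=\{0,1\}$, and let $f=(f_1,\dots,f_K):\F^n\to\R^K$ be the objectives to be minimized. We write $y\leqq y'$ for the componentwise order, and $|\cdot|_1$, $|\cdot|_\infty$ for the usual norms on $\R^K$. The minimal elements of $f(\F^n)$ form the \emph{Pareto front}. The \emph{ideal} $y^I$ has entries $\min f_k$. The \emph{approximate nadir} $\tilde y^N$ is the componentwise maximum of $f(x^{(1)}),\dots,f(x^{(K)})$, where $x^{(k)}$ minimizes $f_k$.

Fix a reference point $r$ with $r_k\le\max f_k$, for instance $\tilde y^N$. The \emph{hypervolume} $\HV(\Y)$ of a set $\Y\subseteq f(\F^n)$ is the volume of
\[
\{v\in\R^K : y\leqq v\leqq r\text{ for some }y\in\Y\}.
\]
With the ranges $\rho_k=\max_{y\in\Y}y_k-\min_{y\in\Y}y_k$, the three coverage indicators of \cite{Tur25} that we consider are
\[
\PS(\Y)=\prod_k\frac{\rho_k}{|\tilde y^N_k-y^I_k|},\qquad
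\OD(\Y)=\max_k\rho_k,\qquad
\mathrm{M}(\Y)=\Big(\sum_k\rho_k\Big)^{1/2}.
\]
The first is the \emph{Pareto spread}, defined when its denominators are nonzero. We solve the following task, which asks for more than an approximation of the Pareto front.
\begin{description}
\item[(MCO$_\eps$)] Find $\A\subseteq\F^n$ such that for every $x\in\F^n$ there is an $x'\in\A$ with $|f(x')-f(x)|_\infty\le\eps$.
\end{description}

On $\R^n$ we use the normalized inner product $\langle u,v\rangle=\frac1n\sum_iu_iv_i$ and its norm $\|\cdot\|$. Gradients refer to this inner product, and scalar functions act on vectors entrywise. Every quadratic objective can be written as
\[
f_k(x)=\bar f_k(\mathbf 1-2x),\qquad
\bar f_k(m)=c^k+\langle h^k,m\rangle+\tfrac12\langle m,J^km\rangle,
\]
where $J^k$ is symmetric with zero diagonal. We call $f$ \emph{normalized} if it is quadratic and
\[
|h^k_i|\le1,\qquad |J^k_{ij}|\le 1/n\qquad\text{for all }i,j,k.
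\]
This can always be arranged by dividing each objective by a positive number, which does not affect dominance. An additive error $\eps$ is informative when the normalized objectives have ranges of order one. This is the case for the benchmarks of \cite{Tur25}. The divisor and the range are both of order $n$ for their linear objectives, and both of order $n^2$ for their objectives with dense couplings of fixed sign.

For $a,b\in\R^K$ put $J(a)=\sum_ka_kJ^k$ and $h(b)=\sum_kb_kh^k$. Then
\begin{equation}\label{eq:basic}
\|J(a)v\|_\infty\le\frac{|a|_1}n\sum_i|v_i|\le|a|_1\|v\|,\qquad \|h(b)\|_\infty\le|b|_1 .
\end{equation}
In particular $\nabla\bar f_k(m)=J^km+h^k$ has entries bounded by $1+\|m\|$. Hence $\bar f_k$ is $2$-Lipschitz on $[-1,1]^n$, and changing one bit changes $f_k$ by at most $4/n$. The range of each $f_k$ is at most $3$.

\section{Variational Quantum Algorithm for Multicriteria Optimization}\label{sec:vqa}

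\subsection{Ansatz}
Let $X_i,Y_i,Z_i$ be the Pauli operators on qubit $i$, and let $H_k\ket x=f_k(x)\ket x$. The problem unitaries and the mixer are
\[
U_k(\gamma)=e^{-\im\gamma H_k},\qquad U_M(\beta)=e^{-\im\beta\sum_iX_i}.
\]
A \emph{layer} is a product $U_M(\beta_K)U_K(\gamma_K)\cdots U_M(\beta_1)U_1(\gamma_1)$. The ansatz $U(\theta)$ consists of $L$ layers, so $\theta\in\R^{2LK}$. It is applied to the uniform superposition $\ket+$ on $n$ qubits. A \emph{shot} is a measurement of the result in the computational basis, and we denote its outcome by $\hat x$.

By \emph{faults on} $S\subseteq\{1,\dots,n\}$ we mean that arbitrary fixed products of Pauli operators supported on $S$ are inserted after any of the problem unitaries and mixers.

\subsection{Cost Function}
The \emph{readout} $\Y(\theta)$ is the image under $f$ of the $P$ most frequent outcomes. QMOO minimizes $-\HV(\Y(\theta))$. QMOOC minimizes $pI(\Y(\theta))-(1-p)\HV(\Y(\theta))$ for a coverage indicator $I$ and a weight $p\in[0,1]$. QMOOM evolves a population of five parameter vectors and ranks them by their readouts. In QMOOL, a cost function enters only at the end, when a subset of the collected outcomes is selected.

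\section{Reaching Every Objective Vector with a Bounded Number of Layers}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there are $L$, $C$ and $\nu>0$, depending only on $\eps$, with the following property. For all $n$ and $K$ there is a list $\Theta\subseteq\R^{2LK}$ of at most $(2K)^C$ parameter vectors such that, for every normalized $f$ and every $x\in\F^n$, some $\theta\in\Theta$ satisfies
\[
\Pr\big[\,|f(\hat x)-f(x)|_\infty\le\eps\,\big]\ge(2K)^{-C}.
\]
The same $\theta$ satisfies this bound in the presence of any faults on at most $\nu n$ qubits.
\end{theorem}

We first reduce the theorem to a statement about classical spins and a statement about the quantum circuit. These are then proved in turn.

\subsection{General Approach}
For $a,b\in\R^K$ and $\beta\in\R$, define a \emph{step} $W(a,b,\beta)=U_M(\beta/2)D(a,b)$, where
\[
D(a,b)=\exp\Big(-\frac\im2\sum_{i<j}J(a)_{ij}Z_iZ_j-\frac\im2\sum_ih(b)_iZ_i\Big).
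\]
Up to a phase, a step consists of two layers. In the first layer take $\gamma_k=n(a_k+b_k)/4$ and $\beta_K=\pi/2$. In the second take $\gamma_k=n(a_k-b_k)/4$ and $\beta_K=(\beta+\pi)/2$. All other mixer angles are zero. Indeed, $U_M(\pi/2)$ is proportional to $X^{\otimes n}$, and conjugation by $X^{\otimes n}$ reverses the linear part of $H_k$ and fixes its quadratic part.

A \emph{configuration} is a tuple $s=(s_1,\dots,s_n)$ of unit vectors in $\R^3$. Its component vectors are $s^x,s^y,s^z\in\R^n$, and distances are measured by $\|s-s'\|^2=\frac1n\sum_i|s_i-s_i'|^2$. With $R_x,R_z$ the rotations about the coordinate axes, the classical counterpart of a step is
\[
\Phi_{a,b,\beta}(s)_i=R_x(\beta)R_z(u_i)s_i,\qquad u=J(a)s^z+h(b).
\]
For $\vartheta\in\R^n$, let $s[\vartheta]_i=(\cos\vartheta_i,0,\sin\vartheta_i)$.

A \emph{$(G,\Lambda)$-program} consists of a vector $a_0$ and triples $(a_j,b_j,\beta_j)$ for $1\le j\le G$, where all $|a_j|_1$ and $|b_j|_1$ are at most $\Lambda$. Its \emph{output} for a \emph{seed} $w\in[-1,1]^n$ is the configuration
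\[
\Phi_{a_G,b_G,\beta_G}\circ\dots\circ\Phi_{a_1,b_1,\beta_1}\big(s[J(a_0)w]\big).
\]
Its \emph{circuit}, for a given $R\ge1$, is
\begin{equation}\label{eq:circuit}
W(a_G,b_G,\beta_G)\cdots W(a_1,b_1,\beta_1)\,W\big(\sqrt n\,a_0/R,\,0,\,\pi/2\big).
\end{equation}
The circuit does not contain the seed. The large first step amplifies the fluctuations of $\ket+$, and these supply the seed with constant probability.

\begin{proposition}\label{prop:classical}
For every $\eps\in(0,1)$ there are $G,\Lambda,C_0$ and, for each $K$, a list of at most $(2K)^{C_0}$ $(G,\Lambda)$-programs with the following property. For all $n$, all normalized $f$ and all $x\in\F^n$, some program on the list has, for some seed, an output $s$ with $|\bar f(s^z)-f(x)|_\infty\le\eps$.
\end{proposition}

\begin{proposition}\label{prop:quantum}
For all $G,\Lambda$ and $\eps\in(0,1)$ there are $R,n_0$ and $\nu>0$ with the following property. Let $f$ be normalized with $n\ge n_0\log_2(2K)$, and let $s$ be the output of a $(G,\Lambda)$-program for any seed. Then the circuit \eqref{eq:circuit}, with any faults on at most $\nu n$ qubits, satisfies
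\[
\Pr\big[\,|f(\hat x)-\bar f(s^z)|_\infty\le\eps\,\big]\ge e^{-R^2}/16 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply both propositions with $\eps/2$ and put $L=2(G+1)$. If $n\ge n_0\log_2(2K)$, let $\Theta$ consist of the parameter vectors of the circuits of the listed programs. Otherwise let $\Theta=\{0\}$. In that case $\hat x$ is uniform, with or without faults, and it equals $x$ with probability $2^{-n}\ge(2K)^{-n_0}$. Since $2K\ge2$, a sufficiently large $C$ covers both cases.
\end{proof}

\subsection{Steering the Classical Spins}
Let $\clip(u)=\max\{-1,\min\{1,u\}\}$. We work with the control system
\begin{equation}\label{eq:control}
\dot\vartheta=\clip\big(J(a(t))\sin\vartheta+h(b(t))\big),
\end{equation}
where $a$ and $b$ are piecewise continuous. The plan is to create a small copy of a suitable target and then to enlarge it while keeping its rescaled objective values close to $f(x)$.

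\begin{lemma}\label{lem:path}
Let $0<\eta\le1/4$. There are $t_0\in(0,1)$ and $\Lambda_1$, depending only on $\eta$, such that the following holds for every normalized $f$ and every $x$. There are a seed $w$ and $a_0,a(t),b(t)$, all three of $1$-norm at most $\Lambda_1$, for which the solution of \eqref{eq:control} with $\vartheta(t_0)=J(a_0)w$ satisfies
\[
|\bar f(\sin\vartheta(\pi/2))-f(x)|_\infty\le31\eta .
\]
\end{lemma}

\begin{proof}
Put $\kappa=\eta^{1+1/\eta}/2$, $t_1=\eta\kappa/4$ and $t_0=\eta t_1$.

\emph{The target.} With $\tau=\ln(2K)/\eta$, the smooth function
\[
\Gamma(y)=\tau^{-1}\ln\sum_k\big(e^{\tau y_k}+e^{-\tau y_k}\big)
\]
satisfies $|y|_\infty\le\Gamma(y)\le|y|_\infty+\eta$, and its partial derivatives have absolute sum at most $1$. Let $F(\mu)=\Gamma(\bar f(\mu)-f(x))$ for $\mu\in\R^n$. By the chain rule,
\begin{equation}\label{eq:grad}
-\nabla F(\mu)=J(\ell(\mu))\mu+h(\ell(\mu)),\qquad|\ell(\mu)|_1\le1,
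\end{equation}
for a smooth map $\ell:\R^n\to\R^K$. Thus $\|\nabla F(\mu)\|_\infty\le3$ whenever $\|\mu\|\le2$.

Let $m$ minimize $F(m)+\frac\eta2\|m\|^2$ over $[-1,1]^n$. Comparison with $\mathbf 1-2x$ gives $F(m)\le2\eta$. The first-order conditions on the cube read $m=\clip(-\nabla F(m)/\eta)$. With $\lambda=\ell(m)/\eta$ and $T=J(\lambda)$, this becomes
\begin{equation}\label{eq:fixed}
m=\clip\big(Tm+h(\lambda)\big),\qquad|\lambda|_1\le1/\eta .
\end{equation}
So $m$ is a stationary point of a regularized weighted sum, although it need not be a minimizer of that sum.

\emph{The seed.} Define
\[
w=\eta\kappa^2\,T(T^2+\kappa^2)^{-1}m,\qquad a_0=\frac{t_0\lambda}{\eta\kappa^2},\qquad v=T^2(T^2+\kappa^2)^{-1}m .
\]
By \eqref{eq:basic} we have $\|w\|_\infty\le1$, and $J(a_0)w=t_0v$. The spectral theorem gives $\|v-m\|\le1$ and $\|T(v-m)\|\le\kappa$.

\emph{The interval $[t_0,t_1]$.} Take $a(t)=\lambda/t$ and $b(t)=\lambda$. We compare $\vartheta$ with $\bar\vartheta(t)=tm+t_0(v-m)$. This curve has the same initial value, its derivative is $m$, and $\|\bar\vartheta(t)\|\le2t$. We have
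\[
\frac{T\sin\vartheta}t-Tm=\frac{T(\sin\vartheta-\sin\bar\vartheta)}t+\frac{T(\sin\bar\vartheta-\bar\vartheta)}t+\frac{t_0}t\,T(v-m).
\]
By \eqref{eq:basic} and $|\sin u-u|\le u^2$, the second term has norm at most $4t/\eta\le\kappa$. The third term has norm at most $\kappa$ as well. Since $\clip$ is $1$-Lipschitz, \eqref{eq:fixed} gives
\[
\|\dot\vartheta-\dot{\bar\vartheta}\|\le\frac{\|\vartheta-\bar\vartheta\|}{\eta t}+2\kappa .
\]
Gronwall's inequality yields $\|\vartheta(t_1)-\bar\vartheta(t_1)\|\le2\kappa t_1\eta^{-1/\eta}=\eta t_1$. Consequently $e:=\vartheta(t_1)-t_1m$ satisfies $\|e\|\le2\eta t_1$.

\emph{The interval $[t_1,\pi/2]$.} Put $\mu=\sin\vartheta/\sin t$ and $g=-\nabla F(\mu)$, and continue $\vartheta$ by
\[
\dot\vartheta=\clip\big(g/(\eta\sin t)\big).
\]
The right side is bounded, continuous, and Lipschitz in $\vartheta$, so the solution exists on the whole interval. By \eqref{eq:grad} it solves \eqref{eq:control} with $b(t)=\ell(\mu(t))/(\eta\sin t)$ and $a(t)=b(t)/\sin t$. All controls used so far are bounded in terms of $\eta$ alone.

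From $|m_i|\le1$ and $|\dot\vartheta_i|\le1$ we get $|\vartheta_i-e_i|\le t$. Therefore
\[
|\sin\vartheta_i|\le\sin t+|e_i|,\qquad\cos\vartheta_i\ge\cos t-|e_i| .
\]
As $\sin t\ge t/2$, it follows that $\|\mu\|\le1+4\eta\le2$, and so $\|g\|_\infty\le3$. Moreover $0\le g_i\dot\vartheta_i\le3$ and $g_i\dot\vartheta_i\ge|g_i|-\eta\sin t$. Hence
\begin{align*}
g_i\mu_i\cos t&\le|g_i|\cos t+3|e_i|/\sin t,\\
g_i\dot\vartheta_i\cos\vartheta_i&\ge|g_i|\cos t-\eta\sin t-3|e_i| .
\end{align*}
Since $\dot\mu=(\dot\vartheta\cos\vartheta-\mu\cos t)/\sin t$, the leading terms cancel in
\[
\frac{d}{dt}F(\mu)=\frac{\langle g,\mu\cos t-\dot\vartheta\cos\vartheta\rangle}{\sin t}\le\eta+\frac{6\|e\|}{\sin^2t}.
\]
The integral of the right side is at most $2\eta+6\|e\|\cot t_1\le14\eta$.

Finally, $|\sin(t_1m_i)-m_i\sin t_1|\le t_1^3/3$ gives $\|\mu(t_1)-m\|\le4\eta+t_1^2\le5\eta$. Thus $F(\mu(t_1))\le2\eta+15\eta$, and $F(\mu(\pi/2))\le31\eta$. Since $\mu(\pi/2)=\sin\vartheta(\pi/2)$, the claim follows.
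\end{proof}

Next, we realize \eqref{eq:control} by steps. The controls may vary rapidly when $K$ is large, so we discretize time at random.

\begin{lemma}\label{lem:simulate}
For all $\Lambda_1,\zeta>0$ there are $G$ and $\Lambda\ge\Lambda_1$ with the following property. Let $f$ be normalized, and let $\vartheta$ solve \eqref{eq:control} on $[t_0,\pi/2]$, where $t_0\ge0$ and the controls have $1$-norm at most $\Lambda_1$. Then some composition of $G$ maps $\Phi_{a,b,\beta}$ with $|a|_1,|b|_1\le\Lambda$ sends $s[\vartheta(t_0)]$ to within $\zeta$ of $s[\vartheta(\pi/2)]$.
\end{lemma}

\begin{proof}
The argument of $\clip$ stays in $[-2\Lambda_1,2\Lambda_1]$. Extend $\clip$ from this interval to a continuous odd periodic function. Fej\'er's theorem gives $\phi(u)=\sum_{l=1}^{l_0}\alpha_l\sin(\omega_lu)$ with $|\phi-\clip|\le\zeta e^{-2\Lambda_1}/4$ on the interval. Let $\tilde\vartheta$ solve \eqref{eq:control} with $\phi$ in place of $\clip$, with the same controls and initial value. Gronwall's inequality, applied with the Lipschitz constant of $\clip$, gives $\|\tilde\vartheta-\vartheta\|\le\zeta/2$. Put $\Lambda=\Lambda_1\max\{1,|\omega_1|,\dots,|\omega_{l_0}|\}$. In the rest of this proof, all constants depend only on $\Lambda_1$ and $\phi$.

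For $|a|_1,|b|_1\le\Lambda$, consider the pair of steps $\Psi^\beta_{a,b}=\Phi_{-a,-b,0}\circ\Phi_{a,b,\beta}$. With $u=J(a)s^z+h(b)$ and $s'=s^x\sin u+s^y\cos u$, it is given by
\[
\Psi^\beta_{a,b}(s)_i=R_z\Big(-\big[J(a)(s^z\cos\beta+s'\sin\beta)+h(b)\big]_i\Big)R_x(\beta)R_z(u_i)s_i .
\]
By \eqref{eq:basic}, the first two derivatives in $\beta$ are uniformly bounded. Differentiation at $\beta=0$ gives $\Psi^\beta_{a,b}(s)=s+\beta V_{a,b}(s)+O(\beta^2)$ with
\[
V_{a,b}(s)_i=\big(\cos u_i,\,-\sin u_i,\,-[J(a)s']_i\big)\times s_i .
\]
These vector fields are uniformly bounded and uniformly Lipschitz in $\|\cdot\|$. Furthermore,
\[
\tfrac12\big(V_{a,b}-V_{-a,-b}\big)(s)_i=\big(0,\,-\sin u_i,\,-[J(a)(s^y\cos u)]_i\big)\times s_i .
\]
At $s=s[\vartheta]$ we have $s^y=0$, and the right side equals $\sin u_i\,(-\sin\vartheta_i,0,\cos\vartheta_i)$. Hence $\tilde s(t)=s[\tilde\vartheta(t)]$ solves $\dot{\tilde s}=\mathcal V_t(\tilde s)$, where
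\[
\mathcal V_t=\sum_l\frac{\alpha_l}2\big(V_{\omega_la(t),\,\omega_lb(t)}-V_{-\omega_la(t),\,-\omega_lb(t)}\big).
\]

Split $[t_0,\pi/2]$ into $N$ intervals $I_j$ of equal length $\Delta\le2/N$, and start from $s^{(0)}=\tilde s(t_0)$. For each $j$, draw $t\in I_j$, $l\in\{1,\dots,l_0\}$ and $\varsigma\in\{\pm1\}$ uniformly and independently, and set
\[
s^{(j)}=\Psi^{\varsigma l_0\alpha_l\Delta}_{\varsigma\omega_la(t),\,\varsigma\omega_lb(t)}\big(s^{(j-1)}\big).
\]
Given the past, the increment has norm $O(\Delta)$ and mean $\int_{I_j}\mathcal V_t(s^{(j-1)})\,dt+O(\Delta^2)$. The increment of $\tilde s$ over $I_j$ has the same expression, with $s^{(j-1)}$ replaced by the value of $\tilde s$ at the left endpoint.

Let $\delta_j\le2$ be the distance from $s^{(j)}$ to the value of $\tilde s$ at the right endpoint of $I_j$. Separating conditional mean and variance, we obtain
\[
\E\,\delta_j^2\le\E\big((1+O(\Delta))\delta_{j-1}+O(\Delta^2)\big)^2+O(\Delta^2)
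\le(1+O(\Delta))\,\E\,\delta_{j-1}^2+O(\Delta^2).
\]
Thus $\E\,\delta_N^2=O(1/N)$. For large $N$ some realization has $\delta_N\le\zeta/2$, and we take $G=2N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classical}]
Lemmas~\ref{lem:path} and~\ref{lem:simulate}, with $\eta=\eps/62$ and $\zeta=\eps/8$, give a $(G,\Lambda)$-program and a seed with error at most $31\eta+2\zeta=3\eps/4$. It remains to round this program.

For an integer $Q\ge1$, let $\mathcal N$ be the set of averages of $Q$ vectors from $\{0,\pm\Lambda e_1,\dots,\pm\Lambda e_K\}$, where the $e_k$ are the unit vectors of $\R^K$. Then $|\mathcal N|\le(2K+1)^Q$. Every $a$ with $|a|_1\le\Lambda$ is the mean of a random vector with these $2K+1$ possible values. Let $a'$ be the average of $Q$ independent copies. Each $J^k$ has Frobenius norm at most $1$, so $\E\|J(a')-J(a)\|_{\mathrm F}^2\le\Lambda^2/Q$. Hence some $a'\in\mathcal N$ has $\|J(a')-J(a)\|_{\mathrm F}\le\Lambda/\sqrt Q$. In the same way, some $b'\in\mathcal N$ has $\|h(b')-h(b)\|\le\Lambda/\sqrt Q$. Round $\beta$, modulo $2\pi$, to the nearest multiple $\beta'$ of $2\pi/Q$. Then
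\[
\|\Phi_{a,b,\beta}(s)-\Phi_{a',b',\beta'}(s')\|\le(1+\Lambda)\|s-s'\|+(2\Lambda+\pi)/\sqrt Q .
\]
Rounding $a_0$ moves the initial configuration by at most $\Lambda/\sqrt Q$. For a $Q$ depending only on $G,\Lambda,\eps$, the output therefore moves by at most $\eps/8$, which adds at most $\eps/4$ to the error. The list of all rounded programs has at most $(2K+1)^{Q(2G+1)}Q^G\le(2K)^{C_0}$ members.
\end{proof}

\subsection{Transfer to the Quantum Circuit}
For a configuration $s$, let $\ket s$ be the product state with Bloch vectors $s_i$. Put $\sigma_i=(X_i,Y_i,Z_i)$ and $q_i=(1-s_i\cdot\sigma_i)/2$. We measure the deviation of a unit vector $\psi$ from $\ket s$ by
\[
d(\psi,s)=\Big(\frac1n\sum_i\|q_i\psi\|^2\Big)^{1/2}.
\]
Here, states carry the usual Hilbert norm and operators the operator norm.

\begin{lemma}\label{lem:product}
Let $d=d(\psi,s)$.
\begin{enumerate}
\item If $v_j\in\R$ and $|v_j|\le1/n$ for all $j$, then $\|\sum_jv_j(Z_j-s_j^z)\psi\|\le2d+n^{-1/2}$.
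\item Let $O$ be a real diagonal operator whose value changes by at most $c/n$ when one bit changes. Then $|\bra\psi O\ket\psi-\bra sO\ket s|\le cd$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts use the identity $Z_j-s^z_j=Z_jq_j+q_jZ_j$.

In (1), the operator is $A+A^\dagger$ with $A=\sum_jv_jZ_jq_j$. The Cauchy--Schwarz inequality gives $\|A\psi\|\le d$. Also $[A,A^\dagger]=\sum_jv_j^2(Z_jq_jZ_j-q_j)\le1/n$, so $\|A^\dagger\psi\|^2\le d^2+1/n$.

For (2), let $\varrho_j$ be the state obtained from $\ket\psi\bra\psi$ by replacing the first $j$ qubits with those of $\ket s$. Write $O=O_0+O_1Z_j$, where $O_0$ and $O_1$ do not act on qubit $j$ and $\|O_1\|\le c/(2n)$. Since $\Tr q_j\varrho_{j-1}=\|q_j\psi\|^2$, we have
\[
|\Tr O(\varrho_{j-1}-\varrho_j)|=|\Tr O_1(Z_jq_j+q_jZ_j)\varrho_{j-1}|\le\frac cn\|q_j\psi\| .
\]
Summing over $j$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:fault}
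Up to a phase, a step $W(a,b,\beta)$ with faults on $S$ equals $\tilde W=E'U_M(\beta/2)E\tilde D$. Here $E,E'$ are products of Pauli operators on $S$, and $\tilde D$ has the form of $D(a,b)$ with coefficients $\tilde J,\tilde h$. These agree with $J(a),h(b)$ at indices outside $S$, and they satisfy
\[
n|\tilde J_{ij}|\le|a|_1+|b|_1,\qquad|\tilde h_i|\le|a|_1+|b|_1 .
\]
Moreover, let $\hat u_i=\sum_j\tilde J_{ij}Z_j+\tilde h_i$ and $|S|\le\nu n$. For any $u\in\R^n$, the configuration $s'_i=R_x(\beta)R_z(u_i)s_i$ satisfies
\begin{equation}\label{eq:onestep}
d(\tilde W\psi,s')\le d(\psi,s)+\tfrac12\max_{i\notin S}\|(\hat u_i-u_i)\psi\|+\sqrt\nu .
\end{equation}
\end{lemma}

\begin{proof}
Write the last mixer as $U_M(\beta/2)U_M(\pi/2)$. Apart from $U_M(\beta/2)$, all mixers and faults are products of Pauli operators up to a phase. Moving them to the left of the problem unitaries only changes the signs of some $Z_i$ in these. Outside $S$, the signs are the same as without faults. The bounds follow from $\frac12|a_k+b_k|+\frac12|a_k-b_k|\le|a_k|+|b_k|$.

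For each $i$, the operator $\tilde D$ is the product of $e^{-\im\hat u_iZ_i/2}$ and a diagonal unitary that does not act on qubit $i$. Let $q_i'$ be the projector belonging to $s'$. For $i\notin S$ we get
\[
\|q_i'\tilde W\psi\|=\|q_ie^{-\im(\hat u_i-u_i)Z_i/2}\psi\|\le\|q_i\psi\|+\tfrac12\|(\hat u_i-u_i)\psi\| .
\]
For $i\in S$ we use $\|q'_i\tilde W\psi\|\le1$. Minkowski's inequality gives \eqref{eq:onestep}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quantum}]
Let $U$ be the circuit with its faults, let $w$ be the seed, and assume $n\ge R^2$. We analyze $U$ on a slightly tilted input and then remove the tilt.

\emph{The tilted input.} Put
\[
\xi_i=Rw_i/\sqrt n,\qquad\chi_i=\sqrt{1+\xi_iZ_i},\qquad\chi=\chi_1\cdots\chi_n .
\]
Then $\psi=\chi\ket+$ is the product state with Bloch vectors $(\sqrt{1-\xi_i^2},0,\xi_i)$. Thus $d(\psi,s[0])\le R/\sqrt n$.

In the first step of \eqref{eq:circuit} we have $|\tilde J_{ij}|\le\Lambda/(R\sqrt n)$. Let $i\notin S$. In the state $\psi$, the observable $\hat u_i$ has variance at most $\Lambda^2/R^2$, and its mean differs from $u_i:=[J(a_0)w]_i$ by at most $2\Lambda\nu$. Also $R_x(\pi/2)R_z(u_i)(1,0,0)=(\cos u_i,0,\sin u_i)$. By \eqref{eq:onestep}, the deviation from $s[J(a_0)w]$ after this step is at most
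\[
R/\sqrt n+\Lambda/(2R)+\Lambda\nu+\sqrt\nu .
\]

In each later step we apply \eqref{eq:onestep} with the field $u$ of the classical step. If $s$ is the current configuration and $i\notin S$, then
\[
\hat u_i-u_i=\sum_j\tilde J_{ij}(Z_j-s^z_j)+\sum_{j\in S}\big(\tilde J_{ij}-J(a)_{ij}\big)s^z_j .
\]
By Lemma~\ref{lem:product}(1), a deviation $d$ grows to at most
\[
(1+2\Lambda)d+\Lambda/\sqrt n+2\Lambda\nu+\sqrt\nu .
\]
From now on, $s$ denotes the output of the program. We have shown that
\[
d(U\psi,s)\le C_1\big(1/R+R/\sqrt n+\sqrt\nu\big),
\]
where $C_1$ depends only on $G$ and $\Lambda$. Choose $R$, then $\nu$ and $n_0\ge R^2$, so that the right side is at most $\eps/16$.

\emph{The measurement.} Let $O$ be diagonal with values
\[
O(x)=\max\{0,\,1-|f(x)-\bar f(s^z)|_\infty/\eps\}.
\]
Changing one bit changes $O$ by at most $4/(\eps n)$. In the state $\ket s$, the bits are independent and $f_k$ has mean $\bar f_k(s^z)$. By McDiarmid's inequality, the probability that some $f_k$ deviates from its mean by more than $\eps/8$ is at most $2Ke^{-n\eps^2/512}$. This is at most $1/8$ once $n_0\ge2048/\eps^2$. Hence $\bra sO\ket s\ge(7/8)^2\ge3/4$. With $B=U^\dagger OU$, Lemma~\ref{lem:product}(2) gives
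\begin{equation}\label{eq:tilted}
\bra\psi B\ket\psi\ge1/2 .
\end{equation}

\emph{Commutators.} For an operator $A$, let $\Lip(A)$ be the maximum of $\|[e\cdot\sigma_i,A]\|$ over all $i$ and all unit vectors $e\in\R^3$. Then $\Lip(O)\le4/(\eps n)$, and conjugation by mixers or Pauli operators preserves $\Lip$.

Let $\tilde D$ belong to a step other than the first, and put $T_i=e^{-\im\hat u_iZ_i/2}$. The bounds of Lemma~\ref{lem:fault} give
\[
\|[T_i,A]\|\le\tfrac12\|[\hat u_iZ_i,A]\|\le3\Lambda\Lip(A).
\]
Since $\tilde D(e\cdot\sigma_i)\tilde D^\dagger=T_i(e\cdot\sigma_i)T_i^\dagger$, it follows that $\Lip(\tilde D^\dagger A\tilde D)\le(1+6\Lambda)\Lip(A)$. The diagonal gate of the first step is large, but it commutes with every $Z_i$. Therefore
\[
\|[Z_i,B]\|\le C_2/n,\qquad C_2=4(1+6\Lambda)^G/\eps .
\]

\emph{Removing the tilt.} Each $\chi_i$ is a combination of $1$ and $Z_i$, and the coefficient of $Z_i$ has modulus at most $|\xi_i|$. So $\|[B,\chi_i]\|\le C_2Rn^{-3/2}$. We expand
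\[
\chi B\chi=\chi^2B+\sum_i\chi\,\chi_1\cdots\chi_{i-1}\,[B,\chi_i]\,\chi_{i+1}\cdots\chi_n .
\]
The vectors $\chi_{i+1}\cdots\chi_n\ket+$ have norm $1$. The vectors $\chi^2\ket+$ and $\chi_1\cdots\chi_{i-1}\chi\ket+$ have squared norm at most $\prod_j(1+\xi_j^2)\le e^{R^2}$. Since $0\le B\le1$, we also have $\|B\ket+\|^2\le\bra+B\ket+$. Thus \eqref{eq:tilted} implies
\[
\tfrac12\le e^{R^2/2}\big(\bra+B\ket+^{1/2}+C_2R/\sqrt n\big).
\]
Enlarge $n_0$ so that $e^{R^2/2}C_2R/\sqrt{n_0}\le1/4$. Then $\bra+B\ket+\ge e^{-R^2}/16$. This proves the proposition, because $O$ is bounded by the indicator function of the event in question.
\end{proof}

\section{Guaranteeing Hypervolume and Coverage}\label{sec:quality}
Given $\eps,\delta\in(0,1)$, the algorithm QMOOL takes $L,C,\nu,\Theta$ from Theorem~\ref{thm:main} for the accuracy $\eps/3$ and puts $\varpi=(2K)^{-2C-1}$. It performs $\lceil\varpi^{-1}\ln(1/(\varpi\delta))\rceil$ shots, each with an independent uniform $\theta\in\Theta$, and stores all outcomes in an archive $\A$.

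\begin{corollary}\label{cor:quality}
Let $f$ be normalized. With probability at least $1-\delta$, all of the following hold.
\begin{enumerate}
\item $\A$ solves \textup{\textbf{MCO}$_\eps$}.
\item $\HV(f(\A))\ge\HV(f(\F^n))-K3^{K-1}\eps$.
\item For every nonempty $\X^*\subseteq\F^n$ there is an $\X\subseteq\A$ with $|\X|\le|\X^*|$ such that $f(\X)$ and $f(\X^*)$ have Hausdorff distance at most $\eps$ in $|\cdot|_\infty$. Their hypervolumes differ by at most $K3^{K-1}\eps$, and each of their ranges $\rho_k$ differs by at most $2\eps$.
\end{enumerate}
This remains true if, after each layer, each qubit independently suffers a Pauli error with probability at most $\nu/(2L)$.
\end{corollary}

\begin{proof}
By Markov's inequality, the errors in one shot affect at most $\nu n$ qubits with probability at least $1/2$. Hence each shot lands in any given ball of radius $\eps/3$, centered in $f(\F^n)$, with probability at least $\varpi$. Take a maximal subset of $f(\F^n)$ whose points have mutual distances greater than $2\eps/3$. The balls around these points are disjoint, so there are at most $1/\varpi$ of them. By a union bound, all of them are hit with probability at least $1-\delta$. Maximality then gives (1).

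For (3), replace each element of $\X^*$ by the element of $\A$ that (1) provides. The claims on distance and ranges are immediate. The region dominated by either of the two sets contains the region dominated by the other, translated by $(\eps,\dots,\eps)$. Carry out this translation one coordinate at a time. Each partial translation removes at most length $\eps$ from every line in its direction. The box between $y^I$ and $r$ has sides of length at most $3$, so the total loss of volume is at most $K3^{K-1}\eps$. Part (2) is the case $\X^*=\F^n$.
\end{proof}

The indicators $\PS$, $\OD$ and $\mathrm M$ are continuous functions of the ranges. Fix $K$, and in the case of $\PS$ assume that its denominators are bounded below. Then the best subset of $\A$ with at most $P$ elements approximates the optimum of the QMOOC cost function over \emph{all} subsets of $\F^n$ with at most $P$ elements. The error tends to zero with $\eps$, uniformly in $n$, $P$ and $p$. One archive thus provides the whole tradeoff curve between hypervolume and coverage, and the search in it takes a number of comparisons independent of $n$. We make no such claim for the three spacing indicators of \cite{Tur25}, which need not be continuous in the Hausdorff distance.

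Part (1) also handles constraints. If normalized quadratic constraints are added as further objectives, every feasible solution has a counterpart in $\A$ that violates each constraint by at most $\eps$ and is at most $\eps$ worse in each objective. The number of layers does not increase.

The polynomial dependence on $K$ cannot be removed. Let $n$ be a power of two, and take the $K=2n$ objectives $\pm\langle h^j,\mathbf 1-2x\rangle$, where the $h^j$ are the rows of a Hadamard matrix. The choices $\mathbf 1-2x=h^j$ give $K/2$ nondominated points at mutual distance $1$. For $\eps<1/2$, each of them needs its own shot.

\section{Comparison with Earlier Algorithms}\label{sec:compare}

\subsection{Comparing QMOOL with QMOO, QMOOM and QMOOC}
We first show that the readout of one state collapses to a point when the objectives are linear. For a readout from exact probabilities, we discard strings of probability zero and resolve ties in favor of the smaller binary integer. No convention is needed for a readout from shots.

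\begin{lemma}\label{lem:collapse}
Let $f$ be normalized and linear, and let $L$ be arbitrary. Distances refer to $|\cdot|_\infty$.
\begin{enumerate}
\item For every $\theta$, the objective vectors of the $P$ most probable strings lie within $2\log_2(P)/n$ of that of the first one.
\item Take $N$ shots with arbitrary, adaptively chosen parameters. With probability at least $1-\delta$, every $f(\hat x)$ lies within $\sqrt{2\ln(2KN/\delta)/n}$ of the mean objective vector of the state it was drawn from.
\end{enumerate}
\end{lemma}

\begin{proof}
Every gate is a product of one-qubit gates, so the measured bits are independent. Each bit affects $f_k$ by at most $2/n$. Part (2) follows from Hoeffding's inequality and a union bound.

For (1), the first string $x^0$ takes the more likely value in each position, and the value $0$ in case of a tie. Let $x$ have positive probability and differ from $x^0$ in $j$ positions. Resetting one of them either increases the probability, or preserves it and decreases the integer. Thus $x$ is the last of the $2^j$ strings obtained by resetting subsets of these positions. If $x$ is among the first $P$ strings, then $2^j\le P$.
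\end{proof}

In the benchmark UMOCO-1 of \cite{Tur25}, the objectives are $\sum_ic_ix_i$ and $\frac12\sum_i(d_i-c_i)x_i$, with all $c_i,d_i$ independent and uniform on $(-1,1)$. The reference point is the nadir, and $P=n+2$ is used for QMOOM.

\begin{theorem}\label{thm:umoco}
Consider UMOCO-1 as $n\to\infty$. Let $P$ and the total number of shots used for readouts be $e^{o(n)}$. With probability tending to one, the following statements hold, where \textup{(1)} and \textup{(2)} apply to any number of layers and any method of choosing parameters.
\begin{enumerate}
\item Every readout has Pareto spread $o(1)$. Its fraction of the optimal hypervolume is at most $8\sqrt{21}/63+o(1)$, and $8\sqrt{21}/63<0.582$.
\item For fixed $N$, the union of $N$ readouts has a fraction at most $1-\frac9{49(N+1)}+o(1)$.
\item For fixed $\eps$ and $\delta$, with probability at least $1-\delta$ over its shots, the archive of QMOOL contains a set of at most $n+2$ solutions with a fraction at least $1-18\eps$ and Pareto spread at least $1-6\eps$.
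\end{enumerate}
\end{theorem}

\begin{proof}
Put $z=\mathbf 1-2x$, $A=\langle c,z\rangle$ and $B=\langle d,z\rangle$. Up to positive factors and shifts, which affect neither quantity of interest, the objectives are the normalized functions $-A$ and $-(B-A)/2$.

The convex hull of the attainable pairs $(A,B)$ has support function $\frac1n\sum_i|\alpha c_i+\beta d_i|$. By the law of large numbers and equicontinuity, this converges to $\E|\alpha c_1+\beta d_1|$ uniformly on the unit circle. Randomized rounding shows that every point of the hull is within $O(n^{-1/2})$ of an attainable pair. Hence the attainable set converges in Hausdorff distance to a convex body. Its boundary point in direction $(\alpha,\beta)$ is $\E[(c_1,d_1)\operatorname{sign}(\alpha c_1+\beta d_1)]$. For $|t|\le1$, the directions $(t,1)$ and $(1,t)$ give
\[
\big(t/3,\;1/2-t^2/6\big)\qquad\text{and}\qquad\big(1/2-t^2/6,\;t/3\big).
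\]
The two single-objective optima converge to $(1/2,0)$ and $(-1/3,1/3)$.

In the coordinates $u=A+1/3$ and $v=B-A+1/2$, both of which are maximized, the nadir tends to the origin. The limiting front is the graph of the concave decreasing function
\[
g(u)=\begin{cases}\frac76-\frac32u^2,&0\le u\le\frac23,\\[3pt]
\frac56-u+\sqrt{\frac23\big(\frac56-u\big)},&\frac23\le u\le\frac56 .\end{cases}
\]
The optimal hypervolume in these coordinates tends to $\int g=\frac{17}{27}+\frac1{72}+\frac1{27}=\frac{49}{72}$.

By Lemma~\ref{lem:collapse}, each readout lies within $o(1)$ of a single point of the convex hull. So its spread is $o(1)$, and its hypervolume is at most $\max_uug(u)+o(1)$. The function $ug(u)$ is concave and has its maximum $7\sqrt{21}/81$ at $u=\sqrt{21}/9$. Division by $49/72$ proves (1).

For (2), note that $g'\le-1$ on $[1/3,5/6)$. The $u$-coordinates of $N$ points divide this interval into at most $N+1$ pieces. Above a piece of length $l$, an area of at least $l^2/2$ under the graph is not dominated. The total loss is therefore at least $1/(8(N+1))$, which gives (2).

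For (3), apply Corollary~\ref{cor:quality}(3) to the set of efficient solutions. The size of $\A$ is bounded independently of $n$. In normalized units, the optimal hypervolume tends to $49/144$, and at most $6\eps$ of it is lost. The ranges of the front tend to $5/6$ and $7/12$, and each decreases by at most $2\eps$. Since $6\cdot144/49<18$ and $2(6/5+12/7)<6$, the claim follows.
\end{proof}

\begin{table}[htbp]
\centering
\begin{tabular}{l|cc}
\toprule
& Hypervolume fraction & Pareto spread\\
\midrule
One readout (QMOO, QMOOC, QMOOM) & $<58.2\%$ & $0$\\
Five readouts (population of QMOOM) & $<97\%$ & not bounded here\\
QMOOL & $\ge1-18\eps$ & $\ge1-6\eps$\\
\bottomrule
\end{tabular}
\caption{Proven limits on UMOCO-1 as $n\to\infty$.}\label{tab:limits}
\end{table}

Table~\ref{tab:limits} collects the bounds. Part (2) also shows that a list of states is necessary: losing only a fraction $\eps$ of the hypervolume requires $\Omega(1/\eps)$ states.

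The bound in (1) can be exceeded with very small circuits. One layer with mixer angles $0$ and $\pi/4$ prepares the product state with $\langle Z_i\rangle=\sin(\alpha c_i+\beta d_i)$, for any $\alpha,\beta$. For $(\alpha,\beta)=(0,\pi/2)$ and $(\pi/2,\pi/2)$, the pair $(A,B)$ tends to $(0,4/\pi^2)$ and $(8/\pi^3,8/\pi^3)$, respectively. These two points dominate the area $\frac16+\frac4{3\pi^2}+\frac4{\pi^3}$, which is more than $63\%$ of the optimum. Asymptotically, one shot from each of two untrained one-layer circuits thus beats the readout of any single trained state.

\subsection{Comparing QMOOL with Weighted Sums}
Let $t=\frac1n\sum_ix_i$ and consider the normalized instance $f=(t,1-t^2)$ with nadir $(1,1)$. Every solution is efficient, and the optimal hypervolume tends to $1/3$. Every nonzero weighted sum with nonnegative weights is minimized only at $t=0$ or $t=1$. Exact solutions of all weighted sums therefore have hypervolume $0$. Methods such as \cite{Kot25} can reach the rest of this front only through suboptimal samples. By Corollary~\ref{cor:quality}, QMOOL comes within $6\eps$ of the optimal hypervolume.

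\section{Conclusion and Further Research}\label{sec:conclusion}
We have shown that the QMOO ansatz is an additive approximation scheme for normalized quadratic multicriteria problems. Its number of layers is independent of the numbers of variables and objectives, and it needs no training. For a fixed number of objectives, it achieves nearly optimal hypervolume and coverage together. On UMOCO-1, this is provably out of reach for algorithms that read out a fixed number of states.

The result has clear limits. The constants can be traced through the proofs, but they are far too large for practical use, and the theorems say nothing useful about the sizes $n\le13$ simulated in \cite{Tur25}. The additive error is uninformative for sparse couplings, such as those in \cite{Kot25}. A dense problem unitary contains of the order of $n^2$ two-qubit gates, and our noise bound is per qubit and layer, not per gate. Finally, dense problems admit classical approximation schemes, so we obtain no quantum speedup.

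Three questions follow. First, can the number of layers be made polynomial in $1/\eps$? Second, can one state replace the list when the objectives have no linear part? Lemma~\ref{lem:collapse} does not exclude this. Third, does the theorem extend to objectives of higher degree?

\end{document}
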